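\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Def}[The]{Definition}
\newtheorem{Rem}[The]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar{\partial}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\Large\bf An Elementary Proof of the Higher-Page\\[1ex] $\del\delbar$-Characterisations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1ex}

\noindent{\small{\bf Abstract.} Popovici, Stelzig and Ugarte characterised page-$(r-1)$-$\del\delbar$-manifolds by means of their $E_r$-Bott-Chern and $E_r$-Aeppli cohomologies. We give a short proof of this result, and of the accompanying Serre-type dualities, based on two recursively defined sequences of spaces of forms. It uses neither the decomposition of double complexes into squares and zigzags nor any higher-page harmonic theory. We also show that one implication in the original statement is false for every $r\geq 2$: on the Calabi-Eckmann threefold, the two cohomologies have equal dimensions in each degree, yet the page-$(r-1)$-$\del\delbar$-property fails. We prove a corrected numerical criterion, which reduces to the original one when $r=1$.}

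\section{Introduction}

Throughout, $X$ denotes a compact complex manifold of dimension $n$ and $r$ a positive integer. All forms are smooth and $\C$-valued.

\vspace{1ex}

(I)\, The {\bf Fr\"olicher spectral sequence} $E_r^{p,\,q}(X)$ leads from the Dolbeault cohomology $E_1^{p,\,q}(X)=H^{p,\,q}_{\delbar}(X)$ to the De Rham cohomology of $X$. Following [PSU20b], a $(p,\,q)$-form $\alpha$ is called {\it $E_r$-closed} if it defines a class on the $r$-th page, {\it $E_r$-exact} if this class vanishes, and {\it $\overline{E}_r$-exact} if $\bar\alpha$ is $E_r$-exact.

\vspace{1ex}

(II)\, The {\bf Bott-Chern} and {\bf Aeppli cohomologies} of $X$ are
$$H_{BC}(X)=\frac{\ker\del\cap\ker\delbar}{\im(\del\delbar)}\qquad\mbox{and}\qquad H_A(X)=\frac{\ker(\del\delbar)}{\im\del+\im\delbar}.$$
It is classical (see [Sch07, \S 2.c] or [Ang14, Chapter 2]) that they are finite-dimensional and that the pairings
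\begin{equation}\label{eqn:classical}
H^{p,\,q}_{BC}(X)\times H^{n-p,\,n-q}_A(X)\longrightarrow\C,\qquad(\{\alpha\},\,\{\beta\})\longmapsto\int_X\alpha\wedge\beta,
\end{equation}
are non-degenerate. This is the only analytic fact needed for Theorem \ref{The:main} below.

\vspace{1ex}

(III)\, Popovici, Stelzig and Ugarte enlarged the class of $\del\delbar$-manifolds, which corresponds to $r=1$, as follows.

\begin{Def}\label{Def:page}{\rm ([PSU20a])} One calls $X$ a {\bf page-$(r-1)$-$\del\delbar$-manifold} if

\vspace{1ex}

(a)\, each class in each $E_r^{p,\,q}(X)$ has a $d$-closed representative of type $(p,\,q)$;

(b)\, taking the De Rham classes of such representatives gives, for each $k$, a well-defined bijective map $\bigoplus_{p+q=k}E_r^{p,\,q}(X)\to H^k_{DR}(X,\,\C)$.
\end{Def}

In [PSU20b], they introduced the {\bf $E_r$-Bott-Chern} and {\bf $E_r$-Aeppli} cohomologies
$$E_{r,\,BC}^{p,\,q}(X)=\frac{\{d\mbox{-closed }(p,\,q)\mbox{-forms}\}}{\{E_r\overline{E}_r\mbox{-exact }(p,\,q)\mbox{-forms}\}},\qquad
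E_{r,\,A}^{p,\,q}(X)=\frac{\{E_r\overline{E}_r\mbox{-closed }(p,\,q)\mbox{-forms}\}}{(\im\del+\im\delbar)^{p,\,q}}.$$
The terminology is recalled in Definition \ref{Def:closed-exact}. For $r=1$ these are the spaces in (II). We write $e^k_{r,\,BC}$, $e^k_{r,\,A}$, $h^k_{BC}$, $h^k_A$ for the dimensions of $E_{r,\,BC}(X)$, $E_{r,\,A}(X)$, $H_{BC}(X)$, $H_A(X)$ in total degree $k$.

\subsection{The characterisations}

Our purpose is to give an elementary proof of the following statement. Except for the second equality in (5), it is [PSU20b, Theorems 1.3 and 4.1].

\begin{The}\label{The:main} The following conditions on $X$ are equivalent.
\begin{enumerate}
\item[(1)] $X$ is a {\bf page-$(r-1)$-$\del\delbar$-manifold}.
\item[(2)] On $d$-closed forms of pure type, $d$-exactness, $E_r$-exactness, $\overline{E}_r$-exactness and $E_r\overline{E}_r$-exactness coincide.
\item[(3)] The map $\iota:E_{r,\,BC}^{p,\,q}(X)\to E_{r,\,A}^{p,\,q}(X)$ induced by the identity is {\bf bijective} for all $p,q$.
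\item[(4)] The map $\iota$ is {\bf injective} for all $p,q$.
\item[(5)] For all $k\in\Z$, one has
$$e^k_{r,\,BC}=e^k_{r,\,A}\qquad\mbox{and}\qquad h^{k+1}_{BC}-e^{k+1}_{r,\,BC}=h^k_A-e^k_{r,\,A}.$$
\end{enumerate}
When they hold, both natural maps $E_{r,\,BC}^{p,\,q}(X)\to E_r^{p,\,q}(X)\to E_{r,\,A}^{p,\,q}(X)$ are isomorphisms.
\end{The}

In [PSU20b], the fifth condition consists of the first equality alone. For $r=1$ this makes no difference, since the second equality then reads $0=0$. For $r\geq 2$, the first equality is necessary for (1) but {\bf not sufficient}.

\begin{Prop}\label{Prop:counterexample} Let $X=S^3\times S^3$ be the standard Calabi-Eckmann threefold and let $r\geq 2$. Then $e^k_{r,\,BC}=e^k_{r,\,A}$ for all $k$, but $X$ is not a page-$(r-1)$-$\del\delbar$-manifold.
\end{Prop}

Thus we disprove one implication of the original theorem when $r\geq2$, and prove everything else that it asserts.

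\subsection{Duality results}

The other main result of [PSU20b], Theorem 1.4 there, is obtained along the way.

\begin{The}\label{The:duality} For all $p,q$, the integral $\int_X\alpha\wedge\beta$ induces {\bf non-degenerate} pairings
$$(i)\ \ E_{r,\,BC}^{p,\,q}(X)\times E_{r,\,A}^{n-p,\,n-q}(X)\to\C,\qquad (ii)\ \ E_r^{p,\,q}(X)\times E_r^{n-p,\,n-q}(X)\to\C.$$
\end{The}

\subsection{Relation to earlier work}

For $r=1$, the equivalence of (1)--(4) goes back to [DGMS75], and the numerical criterion is due to Angella and Tardini [AT17, Theorem 3.1], whose degree-by-degree argument we adapt.

For general $r$, the proof in [PSU20b] has two main ingredients. One is the theorem that bounded double complexes are direct sums of squares and zigzags ([KQ20], [Ste21]), followed by a computation of the cohomologies of each type of summand. The other is Theorem \ref{The:duality}, proved there with pseudo-differential Laplacians. That duality can also be derived from Serre duality and the structure theory of [Ste21], and part (ii) has a direct algebraic proof [Mil20]. An elementary approach to Theorem \ref{The:main} is begun in [PSU20b, Lemma 4.2 and Theorem 4.3], where the authors remark that it seems difficult to reach the full statement in that way.

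Here both ingredients are replaced by the two recursions (\ref{eqn:recursions}), which are transposes of each other. Such recursions are known in the theory of matrix pencils as {\it Wong sequences}, and their behaviour under transposition is familiar there ([Won74], [BT12]). We apply them to the pair of maps $\del,\delbar:H_A(X)\to H_{BC}(X)$. From [PSU20b] we keep the elementary inclusions between the various spaces of forms, the dimension count for (4)$\implies$(3), and the observation that (a) of Definition \ref{Def:page} amounts to $\del\alpha$ being $\del\delbar$-exact for all $E_r$-closed $\alpha$. All of these are reproved below.

\section{Higher-page cohomologies: recursive description and duality}

\subsection{Two sequences of spaces of forms}

A {\bf tower of length $s$} is a sequence of forms $(v_1,\dots,v_s)$ such that
$$\del v_j+\delbar v_{j+1}=0,\qquad 1\leq j<s.$$
We call it {\bf grounded} if $\delbar v_1=0$. Splitting into bidegrees, every (grounded) tower is a sum of (grounded) {\it pure} towers, namely ones in which $v_j$ has type $(p+j-1,\,q-j+1)$ for some fixed $p,q\in\Z$.

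\begin{Def}\label{Def:closed-exact}{\rm ([CFGU97], [PSU20b])} Let $r\geq 2$. A pure-type form $\alpha$ is
\begin{itemize}
\item {\bf $E_r$-closed} if it is the first term of a grounded tower of length $r$;
\item {\bf $E_r$-exact} if $\alpha=\del\zeta+\delbar\xi$, where $\zeta$ is the last term of a grounded tower of length $r-1$;
\item {\bf $E_r\overline{E}_r$-closed} if $\alpha$ and $\bar\alpha$ are first terms of towers of length $r$;
\item {\bf $E_r\overline{E}_r$-exact} if $\alpha=\del\zeta+\del\delbar\xi+\delbar\eta$, where $\zeta$ and $\bar\eta$ are last terms of grounded towers of length $r-1$.
\end{itemize}
For $r=1$, these terms mean $\delbar$-closed, $\delbar$-exact, $\del\delbar$-closed and $\del\delbar$-exact, respectively.
\end{Def}

The first two items are the standard description, from [CFGU97], of $E_r^{p,\,q}(X)$ as the quotient of $E_r$-closed by $E_r$-exact forms. The sign convention of [PSU20b] is recovered by changing the sign of every other term in a tower.

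A space of forms is {\it bigraded} if it contains the pure-type components of its elements. This property is preserved by sums, intersections, conjugation, and images and preimages under $\del$ and $\delbar$. The symbols $\del^{-1}$ and $\delbar^{-1}$ always denote preimages. We define bigraded spaces
$$K:=\ker\del\cap\ker\delbar,\qquad I:=\im\del+\im\delbar,\qquad B_1:=\im(\del\delbar),\qquad N_1:=\ker(\del\delbar),$$
\begin{equation}\label{eqn:recursions}
B_{s+1}:=\del\big(\delbar^{-1}B_s\big),\qquad N_{s+1}:=\del^{-1}\big(\delbar N_s\big),\qquad s\geq1.
\end{equation}
A pure-type form is $d$-closed exactly when it lies in $K$. Note that $\del I=\delbar I=B_1$. Moreover, $\del a+\delbar b$ lies in $K$ if and only if $a,b\in N_1$, so
\begin{equation}\label{eqn:KI}
K\cap I=\del N_1+\delbar N_1.
\end{equation}

We have $B_2=\del(\ker\delbar)$ because $\delbar^{-1}B_1=\ker\delbar+\im\del$. We have $N_2=\del^{-1}(\im\delbar)$ because $\del v=\delbar w$ forces $w\in N_1$. Each application of (\ref{eqn:recursions}) adds one term to a tower, so for all $s\geq 1$:
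\begin{align}
B_s&=\{\del v_s\mid (v_1,\dots,v_s)\mbox{ is a tower with }\del v_1\in B_1\},\label{eqn:B-first}\\
B_{s+1}&=\{\del v_s\mid (v_1,\dots,v_s)\mbox{ is a grounded tower}\},\label{eqn:B-second}\\
N_{s+1}&=\{v_1\mid (v_1,\dots,v_{s+1})\mbox{ is a tower}\}.\label{eqn:N}
\end{align}
Hence, for every $r\geq1$, the four kinds of forms in Definition \ref{Def:closed-exact} are, in the same order, the pure-type elements of the bigraded spaces
$$Z_r:=N_r\cap\ker\delbar,\qquad C_r:=B_r+\im\delbar,\qquad M_r:=N_r\cap\overline{N}_r,\qquad D_r:=B_r+\overline{B}_r.$$
Summing over all bidegrees, we get
$$E_r(X)=Z_r/C_r,\qquad E_{r,\,BC}(X)=K/D_r,\qquad E_{r,\,A}(X)=M_r/I.$$

\begin{Lem}\label{Lem:inclusions} (i)\, The spaces $N_s$ decrease, and $M_r$ contains $\ker d$, $I$ and $Z_r$.

(ii)\, The spaces $B_s$ increase and lie in $K$. Each of $\im d$, $C_r$, $\overline{C}_r$ contains $D_r$ and is contained in $I$.

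(iii)\, Every $d$-exact form of pure type lies in $D_s$ for all large $s$.
\end{Lem}

\noindent{\it Proof.} (i)\, Clearly $N_2\subset N_1$, and the recursion preserves inclusions. The towers
$$(\alpha,\dots,\alpha)\ \mbox{ for }d\alpha=0,\qquad(\alpha,0,\dots,0)\ \mbox{ for }\del\alpha=0,\qquad(\delbar a,\del a,0,\dots,0)$$
show that $N_r\supset\ker d+\ker\del+I$. By conjugation, $\overline{N}_r\supset\ker d+\ker\delbar+I$. The claim follows.

(ii)\, Clearly $B_1\subset B_2$, so the $B_s$ increase. Also $B_1\subset K\cap\im d$. If $\delbar v\in K\cap\im d$, then $\del v\in K$ and $\del v=dv-\delbar v\in\im d$. By induction, $B_s\subset K\cap\im d$ for all $s$. The remaining inclusions follow by conjugation and from $B_r\subset\im\del$.

(iii)\, Let $\alpha=d\sigma$ have type $(p,\,q)$ and let $\sigma_j$ be the component of $\sigma$ of type $(j,\,p+q-1-j)$. Comparing types, we see that $\alpha=\del\sigma_{p-1}+\delbar\sigma_p$ and that $(\sigma_{-1}=0,\sigma_0,\dots,\sigma_{p-1})$ is a grounded tower. So $\del\sigma_{p-1}\in B_{p+2}$ by (\ref{eqn:B-second}). The same argument for $\bar\alpha$ gives $\delbar\sigma_p\in\overline{B}_{q+2}$. \hfill$\Box$

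\subsection{Serre-type duality}

We write $\perp$ for annihilators under the perfect pairing $\langle\ ,\ \rangle$ between $H_{BC}(X)=K/B_1$ and $H_A(X)=N_1/I$ given by (\ref{eqn:classical}).

\begin{Lem}\label{Lem:annihilator} For every $s\geq 1$, one has $(B_s/B_1)^\perp=N_s/I$.
\end{Lem}

\noindent{\it Proof.} By (\ref{eqn:KI}) and $\del I=\delbar I=B_1$, each $\delta\in\{\del,\delbar\}$ induces a map $\delta:H_A(X)\to H_{BC}(X)$. For pure-type classes $x,y\in H_A(X)$, Stokes' theorem gives $\langle\delta x,y\rangle=\pm\langle\delta y,x\rangle$. Hence, for bigraded subspaces $T\subset H_A(X)$ and $S\subset H_{BC}(X)$,
$$(\delta T)^\perp=\delta^{-1}(T^\perp)\qquad\mbox{and}\qquad(\delta^{-1}S)^\perp=\delta(S^\perp).$$
The second identity follows from the first by putting $T=S^\perp$ and taking annihilators.

Since $\delbar^{-1}B_s$ and $N_{s+1}$ lie in $N_1$, and $\delbar N_s$ contains $B_1$, the quotients $B_s/B_1$ and $N_s/I$ satisfy the recursions (\ref{eqn:recursions}) for the induced maps. The lemma is trivial for $s=1$. If it holds for $s$, then
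$$(B_{s+1}/B_1)^\perp=\Big(\del\big(\delbar^{-1}(B_s/B_1)\big)\Big)^\perp=\del^{-1}\Big(\delbar\big((B_s/B_1)^\perp\big)\Big)=\del^{-1}\big(\delbar(N_s/I)\big)=N_{s+1}/I.$$
This completes the induction. \hfill$\Box$

\vspace{2ex}

\noindent{\it Proof of Theorem \ref{The:duality}.} (i)\, By Lemma \ref{Lem:annihilator} and its conjugate, $(D_r/B_1)^\perp=M_r/I$. So $M_r/I$ is dual to $H_{BC}(X)/(D_r/B_1)=K/D_r$.

(ii)\, By Lemma \ref{Lem:annihilator} and Stokes' theorem, a $\delbar$-closed form $\beta$ lies in $Z_r$ if and only if $\int_X\alpha\wedge\beta=0$ for all $\alpha\in C_r$. By Serre duality [Ser55], this integral defines a non-degenerate pairing on the finite-dimensional space $H_{\delbar}(X)$. Thus the subspaces $C_r/\im\delbar\subset Z_r/\im\delbar$ are each other's annihilators, and the pairing descends to a non-degenerate one on $Z_r/C_r$. \hfill$\Box$

\section{Characterisations of page-$(r-1)$-$\del\delbar$-manifolds}

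This section proves Theorem \ref{The:main}. The map $\iota:K/D_r\to M_r/I$ is injective if and only if $K\cap I=D_r$, and surjective if and only if $M_r=K+I$. The space $D_r$ is stable under conjugation, which exchanges $\del N_1$ and $\delbar N_1$. So (\ref{eqn:KI}) gives
\begin{equation}\label{eqn:criterion}
\iota\mbox{ is injective}\iff K\cap I=D_r\iff\delbar N_1\subset D_r.
\end{equation}

\subsection{Equivalence of conditions (1)--(4)}

$\bullet$ {\it Condition (4) implies condition (2).} By (ii) of Lemma \ref{Lem:inclusions}, the intersections of $K$ with $\im d$, $C_r$ and $\overline{C}_r$ all lie between $D_r$ and $K\cap I=D_r$.

\vspace{1ex}

\noindent$\bullet$ {\it Condition (2) implies condition (4).} A pure-type element of $\delbar N_1$ is $d$-closed and $E_r$-exact, so it lies in $D_r$. Now apply (\ref{eqn:criterion}).

\vspace{1ex}

\noindent$\bullet$ {\it Condition (1) implies condition (4).} Part (a) of Definition \ref{Def:page} gives $Z_r\subset K+I$, hence $\del Z_r\subset B_1$. A grounded tower of length $s\geq r$ has $v_1\in Z_r$, and therefore $\del v_1\in B_1$. Comparing formulae (\ref{eqn:B-first}) and (\ref{eqn:B-second}), we get $B_{s+1}=B_s$. Thus $D_s=D_r$ for all $s\geq r$.

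A pure-type element of $\delbar N_1$ is a $d$-closed representative of $0\in E_r(X)$. It is $d$-exact, since the map in (b) is well defined. By (iii) of Lemma \ref{Lem:inclusions}, it lies in $D_s=D_r$ for large $s$. Again, apply (\ref{eqn:criterion}).

\vspace{1ex}

\noindent$\bullet$ {\it Condition (4) implies condition (3).} By (i) of Theorem \ref{The:duality}, the total spaces $E_{r,\,BC}(X)$ and $E_{r,\,A}(X)$ have the same finite dimension.

\vspace{1ex}

\noindent$\bullet$ {\it Condition (3) implies condition (1) and the last assertion of the theorem.} Consider the maps induced by the identity:
$$f:K/D_r\longrightarrow Z_r/C_r=E_r(X),\qquad g:K/D_r\longrightarrow\ker d/\im d=H_{DR}(X,\,\C).$$
Both are injective, because $C_r$ and $\im d$ lie in $I$ and $K\cap I=D_r$.

Let $\alpha$ belong to $Z_r$ or to $\ker d$. Then $\alpha\in M_r=K+I$ by (i) of Lemma \ref{Lem:inclusions}, so $\del\alpha=\del\delbar a$ for some form $a$. If $\alpha\in Z_r$, then $\alpha-\delbar a\in K$. If $d\alpha=0$, then $\alpha-da$ is killed by $\del$ and by $d$, so it lies in $K$. Hence $f$ and $g$ are also surjective.

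The surjectivity of $f$ is (a) of Definition \ref{Def:page}, and the map in (b) is the isomorphism $g\circ f^{-1}$. Finally, the natural map $E_r(X)\to E_{r,\,A}(X)$ is the isomorphism $\iota\circ f^{-1}$. \hfill$\Box$

\subsection{The numerical condition}

Let $\iota^k$ be the restriction of $\iota$ to total degree $k$.

\begin{Lem}\label{Lem:step} Suppose that $\iota^k$ is surjective. Then $\iota^{k+1}$ is injective if and only if
$$h^{k+1}_{BC}-e^{k+1}_{r,\,BC}=h^k_A-e^k_{r,\,A}.$$
\end{Lem}

\noindent{\it Proof.} Consider the map $d=\del+\delbar:H^k_A(X)\to H^{k+1}_{BC}(X)$. Its kernel is $E^k_{r,\,A}(X)$. Indeed, in degree $k$ the space $M_r=K+I$ is mapped by $d$ into $B_1$, while $d\sigma=\del\delbar\xi=d\delbar\xi$ implies $\sigma\in\ker d+I\subset M_r$. So, in degree $k+1$, the space $dN_1/B_1$ has dimension $h^k_A-e^k_{r,\,A}$.

Since $d\sigma\in K$ forces $\sigma\in N_1$, we have $D_r\subset K\cap\im d=dN_1$. In degree $k+1$, the space $D_r/B_1$ has dimension $h^{k+1}_{BC}-e^{k+1}_{r,\,BC}$. The stated equality therefore holds if and only if $d\sigma\in D_r$ for every pure-type $\sigma\in N_1$ of degree $k$. As $D_r$ is bigraded, this means that $\del\sigma$ and $\delbar\sigma$ lie in $D_r$ for all such $\sigma$. By (\ref{eqn:KI}), this is the injectivity of $\iota^{k+1}$. \hfill$\Box$

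\vspace{2ex}

By Lemma \ref{Lem:step}, condition (3) implies condition (5). Conversely, assume condition (5). For $k<0$ the map $\iota^k$ is trivially bijective. If $\iota^k$ is bijective, then $\iota^{k+1}$ is injective by Lemma \ref{Lem:step}, hence bijective since $e^{k+1}_{r,\,BC}=e^{k+1}_{r,\,A}$. Condition (3) follows by induction, and Theorem \ref{The:main} is proved. \hfill$\Box$

\section{The Calabi-Eckmann threefold}

The standard Calabi-Eckmann structure [CE53] makes $X=S^3\times S^3$ an elliptic bundle over $\mathbb{P}^1\times\mathbb{P}^1$ via the two Hopf fibrations. Let $\tau_1,\tau_2$ be the pullbacks to $X$ of the standard contact forms of the factors. Then $\theta:=\tau_1+i\tau_2$ has type $(1,\,0)$, while each $d\tau_j$ has type $(1,\,1)$ and satisfies $(d\tau_j)^2=0$. (See the structure equations in [AT15, proof of Proposition 3.4].) By Borel's computation [Hir78, Appendix Two], the Hodge number $h^{p,\,q}_{\delbar}$ equals $1$ for
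$$(p,\,q)\in\{(0,0),\,(0,1),\,(1,1),\,(1,2),\,(2,1),\,(2,2),\,(3,2),\,(3,3)\}$$
and vanishes otherwise.

\vspace{2ex}

\noindent{\it Proof of Proposition \ref{Prop:counterexample}.} $\bullet$ {\it $X$ is not a page-$(r-1)$-$\del\delbar$-manifold.} This is known from [PSU20b, Lemma 5.4]; here is a direct argument. The $(1,\,2)$-form
$$\alpha:=\delbar(\theta\wedge\bar\theta)=d\theta\wedge\bar\theta$$
satisfies $d\alpha=d\theta\wedge d\bar\theta=(d\tau_1)^2+(d\tau_2)^2=0$. So it is a $d$-closed representative of $0\in E_r^{1,\,2}(X)$. It is not $d$-exact, since it restricts to the volume form $d\tau_1\wedge\tau_1$ on $S^3\times\{\mbox{point}\}$. Hence (b) of Definition \ref{Def:page} fails.

\vspace{1ex}

\noindent$\bullet$ {\it One has $B_{s+1}=B_s$ for all $s\geq 2$.} Let $(v_1,\dots,v_s)$ be a grounded pure tower, with $v_1$ of type $(p,\,q)$. By formula (\ref{eqn:B-second}), we must show that $\del v_s\in B_s$. If $h^{p,\,q}_{\delbar}=0$, then $v_1$ is $\delbar$-exact, so $\del v_1\in B_1$ and formula (\ref{eqn:B-first}) applies.

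Otherwise, $(p,\,q)$ is in the above list. The $d$-closed form $\del v_s$ has type $(p+s,\,q-s+1)$, so it vanishes for bidegree reasons unless $s=2$ and $(p,\,q)$ is $(0,1)$, $(1,1)$ or $(1,2)$. In the first two cases, $\del v_2$ is a holomorphic form of degree $2$ or $3$, which is zero since $h^{2,\,0}_{\delbar}=h^{3,\,0}_{\delbar}=0$. In the last case, $h^{3,\,1}_{\delbar}=0$ gives $\del v_2=\delbar w$ for some $(3,\,0)$-form $w$. Since $h^{0,\,3}_{\delbar}=0$, the form $\bar w$ is $\delbar$-exact. So $w$ is $\del$-exact and $\del v_2\in B_1\subset B_2$.

\vspace{1ex}

\noindent$\bullet$ {\it The dimensions agree.} Let $r\geq 2$. By the previous step and Lemma \ref{Lem:inclusions}, a pure-type form lies in $D_r$ if and only if it is $d$-exact. Thus $E^{p,\,q}_{r,\,BC}(X)$ is the space of De Rham classes that have a representative of type $(p,\,q)$. From the Betti numbers of $S^3\times S^3$ we get
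$$e^k_{r,\,BC}=0\ \mbox{ for }k=1,2,4,5,\qquad e^0_{r,\,BC}=e^6_{r,\,BC}=1.$$
Therefore $e^k_{r,\,BC}=e^{6-k}_{r,\,BC}$ for all $k$, the case $k=3$ being a tautology. By (i) of Theorem \ref{The:duality}, $e^{6-k}_{r,\,BC}=e^k_{r,\,A}$. \hfill$\Box$

\begin{Rem}{\rm The proof of [PSU20b, Corollary 4.9] tests the equality $e^k_{r,\,BC}=e^k_{r,\,A}$ on one indecomposable summand at a time, but the discrepancies of different summands can cancel. For $r\geq2$, a zigzag of length three and type $L$ in total degrees $2,3$ contributes $2$ to $e^3_{r,\,BC}$ and nothing to $E_{r,\,A}$. One of type $M$ in total degrees $3,4$ contributes $2$ to $e^3_{r,\,A}$ and nothing to $E_{r,\,BC}$.}
\end{Rem}

\vspace{2ex}

\noindent{\bf References.}

{\small
\setlength{\parindent}{0pt}\setlength{\parskip}{1ex}

[Ang14]\, D. Angella --- {\it Cohomological Aspects in Complex Non-K\"ahler Geometry} --- Lecture Notes in Math. {\bf 2095}, Springer, 2014.

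[AT15]\, D. Angella, A. Tomassini --- {\it On Bott-Chern Cohomology and Formality} --- J. Geom. Phys. {\bf 93} (2015), 52--61; arXiv:1411.6037.

[AT17]\, D. Angella, N. Tardini --- {\it Quantitative and Qualitative Cohomological Properties for non-K\"ahler Manifolds} --- Proc. Amer. Math. Soc. {\bf 145} (2017), 273--285.

[BT12]\, T. Berger, S. Trenn --- {\it The Quasi-Kronecker Form for Matrix Pencils} --- SIAM J. Matrix Anal. Appl. {\bf 33} (2012), 336--368.

[CE53]\, E. Calabi, B. Eckmann --- {\it A Class of Compact, Complex Manifolds Which Are Not Algebraic} --- Ann. of Math. {\bf 58} (1953), 494--500.

[CFGU97]\, L.A. Cordero, M. Fern\'andez, A. Gray, L. Ugarte --- {\it A General Description of the Terms in the Fr\"olicher Spectral Sequence} --- Differential Geom. Appl. {\bf 7} (1997), 75--84.

[DGMS75]\, P. Deligne, Ph. Griffiths, J. Morgan, D. Sullivan --- {\it Real Homotopy Theory of K\"ahler Manifolds} --- Invent. Math. {\bf 29} (1975), 245--274.

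[Hir78]\, F. Hirzebruch --- {\it Topological Methods in Algebraic Geometry} (Appendix Two by A. Borel) --- Springer, 1978.

[KQ20]\, M. Khovanov, Y. Qi --- {\it A Faithful Braid Group Action on the Stable Category of Tricomplexes} --- SIGMA {\bf 16} (2020), 019.

[Mil20]\, A. Milivojevi\'c --- {\it Another Proof of the Persistence of Serre Symmetry in the Fr\"olicher Spectral Sequence} --- Complex Manifolds {\bf 7} (2020), 141--144.

[PSU20a]\, D. Popovici, J. Stelzig, L. Ugarte --- {\it Higher-Page Hodge Theory of Compact Complex Manifolds} --- Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) {\bf 25} (2024), 1431--1464; arXiv:2001.02313.

[PSU20b]\, D. Popovici, J. Stelzig, L. Ugarte --- {\it Higher-Page Bott-Chern and Aeppli Cohomologies and Applications} --- arXiv:2007.03320. (Statements and numbering are quoted from the arXiv text.)

[Sch07]\, M. Schweitzer --- {\it Autour de la cohomologie de Bott-Chern} --- arXiv:0709.3528.

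[Ser55]\, J.-P. Serre --- {\it Un th\'eor\`eme de dualit\'e} --- Comment. Math. Helv. {\bf 29} (1955), 9--26.

[Ste21]\, J. Stelzig --- {\it On the Structure of Double Complexes} --- J. London Math. Soc. {\bf 104} (2021), 956--988; arXiv:1812.00865.

[Won74]\, K.-T. Wong --- {\it The Eigenvalue Problem $\lambda Tx+Sx$} --- J. Differential Equations {\bf 16} (1974), 270--280.

}

\end{document}
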